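# Convergence and periodicity of the Ricci iteration on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulemotov and Rubinstein proved that the Ricci iteration $\operatorname{Ric} g_{i+1}=g_i$ converges, whenever it exists, on compact homogeneous spaces with two inequivalent isotropy summands. We prove convergence to an Einstein metric on every compact homogeneous space $M^n$, provided the scalar curvatures are eventually at most $n$. This condition is automatic in their setting. For maximal isotropy it can be achieved from a multiple of any initial metric, which proves their convergence conjecture for the forward iteration. We also show that unconditional convergence is false. For large $m$, the space $\mathrm{Sp}(m+3)/(\mathrm{Sp}(m)\times \mathrm{Sp}(1)^3)$ carries a non-Einstein metric with $\operatorname{Ric}\operatorname{Ric} g=g$. This answers the Riemannian form of a question of DeTurck and Nadel.

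## 1. Introduction

Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup. Let $M=G/H$ have dimension $n\ge2$. We write $\mathcal M$ for the finite-dimensional cone of $G$-invariant metrics on $M$, and $S(g)$ for the scalar curvature of $g\in\mathcal M$. Convergence in $\mathcal M$ is equivalent to smooth convergence. We call $H$ *maximal* if $\mathfrak h$ is a maximal subalgebra of $\mathfrak g$.

A *Ricci iteration* is a sequence $(g_i)_{i\ge1}$ in $\mathcal M$ with $\operatorname{Ric} g_{i+1}=g_i$. An *ancient Ricci iteration* is a sequence $(h_i)_{i\ge0}$ in $\mathcal M$ with $h_{i+1}=\operatorname{Ric} h_i$.

### Previous results

Pulemotov and Rubinstein [PR, Theorems 2.1 and 2.4] described both kinds of iteration when the isotropy representation has two inequivalent irreducible summands. In that case every Ricci iteration converges to an Einstein metric. For maximal $H$ and any number of summands, they proved existence and relative compactness [PR, Theorem 2.6], but not that any limit point is Einstein. For maximal $H$ they conjectured [PR, Conjecture 2.11]:

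1. If the Ricci iteration starting at $g_1$ exists and is unique, then it converges to an Einstein metric.
2. Every ancient Ricci iteration converges to an Einstein metric.

Buttsworth, Pulemotov, Rubinstein and Ziller [BPRZ] later proved convergence for left-invariant metrics on $\mathrm{SU}(2)$, and for homogeneous metrics close to the round one on $S^{4k+3}$. Buttsworth and Hallgren [BH] proved local stability of Einstein metrics satisfying a spectral condition. In the Kähler case, Darvas and Rubinstein [DR] proved convergence modulo diffeomorphisms whenever a Kähler–Einstein metric exists. To my knowledge, these are the strongest convergence results available.

A motivating question, attributed in [PR, §2.2] to DeTurck and Nadel, is whether the Ricci operator has non-Einstein periodic points. There are none among Kähler metrics on Fano manifolds (Nadel [N] for periods 2 and 3, Rubinstein [R] for all periods). There are also none in the two-summand setting [PR].

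### New results

Call a forward or ancient iteration **admissible** if all but finitely many of its terms satisfy $S\le n$. Note that a fixed point of $\operatorname{Ric}$ has $S=n$.

**Theorem A.** *On any $M=G/H$, the following hold.*

1. *Every admissible Ricci iteration converges smoothly to a metric $g_\infty\in\mathcal M$ with $\operatorname{Ric} g_\infty=g_\infty$.*
2. *Every admissible ancient Ricci iteration either converges smoothly to such a metric or has volume tending to zero.*

There is no assumption on the isotropy representation or on intermediate subgroups. The existence of an Einstein metric is part of the conclusion.

A subalgebra $\mathfrak k$ is *intermediate* if $\mathfrak h\subsetneq\mathfrak k\subsetneq\mathfrak g$, and *toral* if $[\mathfrak k,\mathfrak k]\subset\mathfrak h$. Let $\mathcal M_1\subset\mathcal M$ be the set of metrics of volume one. Call $T\in\mathcal M$ **good** if, for some $c>0$, there is a Ricci iteration with $g_1=cT$ and $S(g_i)\le n$ for all $i\ge1$. By Theorem A, such an iteration converges to an Einstein metric.

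**Theorem B.** *Assume $[\mathfrak g,\mathfrak g]\not\subset\mathfrak h$, that is, $M$ is not a torus.*

1. *Every $T\in\mathcal M$ is good if and only if every intermediate subalgebra is toral. In particular, every $T$ is good when $H$ is maximal.*
2. *If $a>0$ and $K$ is a compact connected component of $\{g\in\mathcal M_1:S(g)\ge a\}$, then every $T\in K$ is good.*

**Corollary C.**

1. *Let $H$ be maximal. Every $T\in\mathcal M$ has a multiple that starts a Ricci iteration converging to an Einstein metric. Part 1 of the Pulemotov–Rubinstein conjecture is true. Part 2 is true for every ancient iteration such that the Ricci iteration starting at each $h_j$, $j\geq 1$, is unique.*
2. *Suppose the irreducible isotropy summands $\mathfrak m_1,\dots,\mathfrak m_s$ are pairwise inequivalent, and $[\mathfrak m_i,\mathfrak m_j]\perp\mathfrak m_k$ whenever $i,j,k$ are distinct. Then every Ricci iteration converges to an Einstein metric.*

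For $s=2$ the bracket condition is vacuous. Thus Corollary C(2) contains the convergence assertions of [PR, Theorem 2.1]. The next theorem shows that those assertions do not extend unconditionally to all homogeneous spaces.

**Theorem D.** *For every sufficiently large $m$, the space*
$$M_m=\mathrm{Sp}(m+3)/(\mathrm{Sp}(m)\times\mathrm{Sp}(1)^3),\qquad n=12m+12,$$
*carries non-Einstein invariant metrics $g$ and $h$, not isometric to each other, with*
$$\operatorname{Ric} g=h,\qquad \operatorname{Ric} h=g.$$
*Moreover, $S(g)/n\to1$ and $S(h)/n\to1$ as $m\to\infty$.*

So the Ricci operator does have non-Einstein periodic points. The sequence $g,h,g,h,\dots$ is both a forward and an ancient iteration. It is relatively compact but has no Einstein limit point. It also shows that the bound $S\le n$ in Theorem A cannot be relaxed to $S\le(1+\eta)n$ for any fixed $\eta>0$.

The isotropy group in Theorem D is not maximal. Part 2 of the conjecture, without a uniqueness assumption, is not settled here.

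## 2. An entropy identity and a volume bound

Fix an $\operatorname{Ad}(G)$-invariant inner product $Q$ on $\mathfrak g$, and put $\mathfrak m=\mathfrak h^\perp$. In Sections 2–4 we scale $Q$ so that the induced metric on $M$ has volume one. The determinant of $g\in\mathcal M$ relative to $Q|_{\mathfrak m}$ is then $\det g=\operatorname{vol}(M,g)^2$.

The first variation of total scalar curvature [Be, Chapter 4], restricted to invariant metrics, gives
$$dS_g(v)=-\langle\operatorname{Ric} g,v\rangle_g. \tag{1}$$
Define
$$\Phi(g)=S(g)+\log\det g .$$
Up to an affine normalization, this is Perelman's $\mathcal W$-functional at scale $1/2$ with constant potential. It is real analytic on $\mathcal M$, and
$$d\Phi_g(v)=\langle g-\operatorname{Ric} g,v\rangle_g. \tag{2}$$
If $\operatorname{Ric} g>0$ has eigenvalues $a_1,\dots,a_n$ relative to $g$, put
$$D(g)=\sum_{k=1}^n(a_k-1-\log a_k)\ge0 .$$

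**Lemma 1.** *If $g\in\mathcal M$ and $\operatorname{Ric} g>0$, then*
$$\Phi(g)-\Phi(\operatorname{Ric} g)=D(g)+n-S(\operatorname{Ric} g).$$

*Proof.* Substitute $S(g)=\sum a_k$ and $\log\det\operatorname{Ric} g-\log\det g=\sum\log a_k$. ∎

The next estimate replaces the compactness that maximality provides in [PR]. The idea of using Liouville's theorem in volume comparison is taken from Brown and Freedman [BF]; see also Kwong [K]. We need only a crude bound, which has a short proof.

**Lemma 2.** *If $g\in\mathcal M$ and $\operatorname{Ric} g>0$, then*
$$\operatorname{vol}(M,\operatorname{Ric} g)\le C_n:=\pi^{n/2}e^{(n-1)\pi^2}.$$

*Proof.* Put $V=\operatorname{vol}(M,g)$ and $\rho(w)=(\operatorname{Ric} g)(w,w)$ for $w\in TM$. The geodesic flow $\Theta_t$ of $g$ preserves the Liouville measure $\mu$ on $TM$.

Let $U\subset TM$ be the closed set of vectors $w$ for which $t\mapsto\exp(tw)$ is minimizing on $[0,1]$. For each $p$, the map $\exp_p$ sends $U\cap T_pM$ onto $M$. Its Jacobian on this set is at most $1$, by Bishop's inequality. Hence $\mu(U)\ge V^2$.

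Let $w\in U$. Apply the second variation formula to the fields $\sin(\pi t)E_k(t)$, where $E_1,\dots,E_{n-1}$ are parallel, orthonormal and normal to the geodesic. Summing over $k$ gives
$$\int_0^1 2\sin^2(\pi t)\,\rho(\Theta_tw)\,dt\le(n-1)\pi^2.$$
Since $2\sin^2(\pi t)\,dt$ is a probability measure, Jensen's inequality yields
$$\int_0^1 2\sin^2(\pi t)\,e^{-\rho(\Theta_tw)}\,dt\ge e^{-(n-1)\pi^2}.$$
Integrate over $U$ and use the invariance of $\mu$. The eigenvalues $a_k$ are constant on $M$, so
$$V^2e^{-(n-1)\pi^2}\le\int_{TM}e^{-\rho}\,d\mu=\pi^{n/2}V(a_1\cdots a_n)^{-1/2}.$$
The lemma follows, because $\operatorname{vol}(M,\operatorname{Ric} g)=V(a_1\cdots a_n)^{1/2}$. ∎

## 3. Proof of Theorem A

We use two known results.

**Palais–Smale theorem** [BWZ, Theorem A]. *Let $(u_j)$ be a sequence in $\mathcal M_1$. Suppose $S(u_j)$ tends to a positive number and the $u_j$-norm of the traceless Ricci tensor of $u_j$ tends to zero. Then $(u_j)$ has a subsequence converging in $\mathcal M_1$.*

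**Łojasiewicz inequality** [L]. *If $f$ is real analytic near $z\in\mathbb R^N$, there are $\theta\in(0,1)$ and $C>0$ such that $|f(w)-f(z)|^{1-\theta}\le C|\nabla f(w)|$ for all $w$ near $z$.*

We treat both parts of the theorem together. After discarding finitely many terms, we may assume that all terms satisfy $S\le n$.

- In the forward case, set $z_j=g_j$, $u_j=z_{j+1}$ and $f=\Phi$.
- In the ancient case, set $z_j=h_j$, $u_j=z_j$ and $f=-\Phi$.

In both cases $\{z_j,z_{j+1}\}=\{u_j,\operatorname{Ric} u_j\}$, and Lemma 1 gives
$$f(z_{j+1})-f(z_j)\ge D(u_j)\ge0. \tag{3}$$

**Step 1: $f(z_j)$ is bounded above.** In the forward case, $g_j=\operatorname{Ric} g_{j+1}$. Lemma 2 therefore gives $\Phi(g_j)\le n+2\log C_n$.

In the ancient case, the arithmetic–geometric mean inequality gives
$$\frac{\det h_{j+1}}{\det h_j}\le\Big(\frac{S(h_j)}n\Big)^n\le1 .$$
So the volumes are nonincreasing. If they tend to zero, there is nothing to prove. Otherwise $\Phi(h_j)\ge\log\det h_j$ is bounded below, as required.

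Thus $f(z_j)$ increases to a finite limit $f_\infty$.

**Step 2: compactness.** By (3), $D(u_j)\to0$. Hence all Ricci eigenvalues of $z_j$ tend to $1$, and $S(z_j)\to n$. Since $\Phi(z_j)$ converges, $\det z_j$ tends to a finite positive number.

The Palais–Smale theorem now applies to every subsequence of $(\det z_j)^{-1/n}z_j$. It follows that $(z_j)$ lies in a compact subset of $\mathcal M$.

**Step 3: convergence.** We use the discrete Łojasiewicz argument familiar from optimization [AMA, AB]. Fix a Euclidean norm on the space of invariant symmetric tensors, and put $\delta_j=|z_{j+1}-z_j|$. By Step 2, this norm is uniformly equivalent to the norms defined by the metrics $z_j$. Below, $c$ and $C$ denote positive constants independent of $j$.

For $a$ near $1$ we have $a-1-\log a\ge\frac14(a-1)^2$. Hence (2) and (3) give, for large $j$,
$$f(z_{j+1})-f(z_j)\ge c\,\delta_j^2,\qquad |\nabla f(z_j)|\le C(\delta_{j-1}+\delta_j). \tag{4}$$

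Put $e_j=f_\infty-f(z_j)\geq 0$. If some $e_j$ vanishes, the sequence is eventually constant by (3). So assume $e_j>0$ for all $j$.

The set of limit points of $(z_j)$ is compact, and $f=f_\infty$ on it. Cover it by finitely many neighborhoods on which the Łojasiewicz inequality holds. Taking the smallest of the exponents, we obtain $\theta\in(0,1)$ such that
$$e_j^{1-\theta}\le C(\delta_{j-1}+\delta_j)$$
for large $j$. By concavity of $t\mapsto t^\theta$ and (4),
$$e_j^\theta-e_{j+1}^\theta\ge\theta e_j^{\theta-1}(e_j-e_{j+1})\ge \frac{c\,\delta_j^2}{\delta_{j-1}+\delta_j}.$$
Using $\sqrt{xy}\le x/4+y$, we deduce that
$$\delta_j\le\tfrac14(\delta_{j-1}+\delta_j)+C(e_j^\theta-e_{j+1}^\theta).$$
Summing from a large index $j_0$ to $N$ gives
$$\tfrac12\sum_{j=j_0}^N\delta_j\le\tfrac14\delta_{j_0-1}+Ce_{j_0}^\theta .$$
Thus $\sum\delta_j<\infty$, and $z_j$ converges to some $g_\infty$. By Step 2, $g_\infty\in\mathcal M$. Passing to the limit in the iteration equation gives $\operatorname{Ric} g_\infty=g_\infty$. ∎

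## 4. Proofs of Theorem B and Corollary C

We use the variational approach to prescribed Ricci curvature from [P]. For $T\in\mathcal M$, consider the scale-invariant function
$$\lambda_T(g)=\frac{S(g)}{\operatorname{tr}_gT},\qquad g\in\mathcal M .$$
Call $g$ a *successor* of $T$ if it is a critical point of $\lambda_T$ with $\lambda_T(g)>0$ and $\lambda_T(g)\ge\lambda_T(T)$.

**Lemma 3.** *If $T_{i+1}$ is a successor of $T_i$ for every $i\ge1$, then $T_1$ is good.*

*Proof.* Put $c_i=\lambda_{T_i}(T_{i+1})>0$ and $g_i=c_iT_i$. By (1), the critical point equation says $\operatorname{Ric} T_{i+1}=c_iT_i$. The Ricci tensor is scale invariant, so $\operatorname{Ric} g_{i+1}=g_i$. Also $c_i\ge\lambda_{T_i}(T_i)=S(T_i)/n$. Hence $S(g_i)=S(T_i)/c_i\le n$. ∎

We recall the formula for $S$; see [WZ, §1] or [Be, Chapter 7]. Let $(e_i)_{i=1}^n$ be a $Q$-orthonormal basis of $\mathfrak m$ diagonalizing $g$. Let $(w_l)$ be a $Q$-orthonormal basis of $\mathfrak h$, and let $B$ be the Killing form of $\mathfrak g$. Put
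$$y_i=\frac1{g(e_i,e_i)},\qquad c_{ijk}=Q([e_i,e_j],e_k),\qquad \zeta_i=\sum_l|[w_l,e_i]|_Q^2,\qquad b_i=-B(e_i,e_i).$$
The numbers $c_{ijk}$ are totally skew-symmetric, and
$$S(g)=\frac12\sum_ib_iy_i-\frac14\sum_{i,j,k}c_{ijk}^2\frac{y_iy_j}{y_k},\qquad b_i=2\zeta_i+\sum_{j,k}c_{ijk}^2. \tag{5}$$
In particular, $S(Q)=\sum\zeta_i+\frac14\sum c_{ijk}^2$. This is positive when $[\mathfrak g,\mathfrak g]\not\subset\mathfrak h$.

The next lemma is due to Pulemotov [P] for maximal $H$, and it follows in general from the work of Pulemotov and Ziller [PZ]. We include a short proof along the lines of [PZ].

**Lemma 4.** *Suppose $[\mathfrak g,\mathfrak g]\not\subset\mathfrak h$ and every intermediate subalgebra is toral. Then, for every $T\in\mathcal M$, the function $\lambda_T$ attains a positive maximum.*

*Proof.* We have $\sup\lambda_T\ge\lambda_T(Q)>0$. Take a maximizing sequence of metrics, normalized by $\sum y_i=1$. Along it, $\operatorname{tr}_gT$ lies between two positive constants. We may therefore assume $S\ge a>0$ along the sequence.

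Pass to a subsequence along which the bases $(e_i)$ and the numbers $y_i$ converge. Let $I$ be the nonempty set of indices with $\lim y_i>0$. It suffices to show that $I=\{1,\dots,n\}$.

Suppose not, and let $\mathfrak m_I$ be the span of the limit vectors $e_i$ with $i\in I$. This space is the image of the limit of the equivariant endomorphisms $g^{-1}$, so it is $\operatorname{Ad}(H)$-invariant. By (5) and $S\ge a$, every term $c_{ijk}^2y_iy_j/y_k$ is bounded. Hence $c_{ijk}\to0$ whenever $i,j\in I$ and $k\notin I$.

It follows that $\mathfrak h\oplus\mathfrak m_I$ is an intermediate subalgebra, and so it is toral. Therefore $\zeta_i\to0$ for $i\in I$, and $c_{ijk}\to0$ whenever at least two indices lie in $I$.

In the negative part of (5), keep only the terms with $k\notin I$ and exactly one of $i,j$ in $I$. Using $y_j/y_k+y_k/y_j\ge2$, we obtain
$$S\le\frac12\sum_{i\notin I}b_iy_i+\frac12\sum_{i\in I}y_i\Big(b_i-\sum_{j,k\notin I}c_{ijk}^2\Big).$$
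The first sum tends to zero by the definition of $I$. The second tends to zero by the formula for $b_i$ in (5). This contradicts $S\ge a$. ∎

**Proof of Theorem B(1).** Suppose every intermediate subalgebra is toral. By Lemma 4, every metric has a successor. By Lemma 3, every metric is good.

Conversely, suppose $\mathfrak k$ is an intermediate subalgebra that is not toral. Let $T_t$ equal $tQ$ on $\mathfrak k\cap\mathfrak m$ and $Q$ on $\mathfrak k^\perp$, with these two spaces orthogonal. Choose the basis so that $\mathfrak k\cap\mathfrak m$ is spanned by the $e_i$ with $i\in I$. By (5), as $t\to0$,
$$S(T_t)=\frac{s_0}t+O(1),\qquad s_0=\sum_{i\in I}\zeta_i+\frac14\sum_{i,j,k\in I}c_{ijk}^2 .$$
Here $s_0>0$ because $\mathfrak k$ is not toral. Since $\det T_t=t^{|I|}$ and $|I|<n$, the scale-invariant quantity $S(T_t)(\det T_t)^{1/n}$ tends to infinity.

On the other hand, if $T$ is good, Lemma 2 gives
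$$S(T)(\det T)^{1/n}=S(g_1)(\det g_1)^{1/n}\le nC_n^{2/n}.$$
So $T_t$ is not good for small $t$. ∎

**Proof of Theorem B(2).** The set $\{g\in\mathcal M_1:S(g)\ge a\}$ is semialgebraic, so it has finitely many components. Hence $K$ is relatively open in it.

Given $T\in K$, let $g$ maximize $\lambda_T$ on $K$. Then $\lambda_T(g)\ge\lambda_T(T)\ge a/n$. A metric $u\in\mathcal M_1$ close to $g$ either lies in $K$ or satisfies $S(u)<a$. In the second case $\lambda_T(u)<a/n$, because $\operatorname{tr}_uT\ge n$ by the arithmetic–geometric mean inequality.

Thus $g$ is a local maximum of $\lambda_T$ on $\mathcal M_1$, and hence on $\mathcal M$ by scale invariance. So every element of $K$ has a successor in $K$, and Lemma 3 applies. ∎

**Proof of Corollary C(1).** If $[\mathfrak g,\mathfrak g]\subset\mathfrak h$, then every subspace containing $\mathfrak h$ is a subalgebra. This is incompatible with maximality when $n\ge2$. So Theorem B(1) applies, and the first assertion follows from Theorem A.

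Suppose $(g_i)$ is the unique Ricci iteration starting at $g_1$. Since $g_2$ is good, there is a Ricci iteration $(cg_2,g_3',g_4',\dots)$ all of whose terms satisfy $S\le n$. As $\operatorname{Ric}(cg_2)=g_1$, the sequence $(g_1,cg_2,g_3',\dots)$ is a Ricci iteration starting at $g_1$. By uniqueness, it equals $(g_i)$. Hence $S(g_i)\le n$ for $i\ge2$, and Theorem A proves part 1 of the conjecture.

Now let $(h_j)$ be an ancient iteration with the stated uniqueness property. Since $h_0$ is good, for each $j\ge2$ there is a Ricci iteration of the form $(h_j,h_{j-1},\dots,h_1,ch_0,\dots)$. The previous paragraph gives $S(h_{j-1})\le n$. So $(h_j)$ is admissible.

For maximal $H$, every ancient iteration is relatively compact in $\mathcal M$. This is [PR, Theorem 2.6(ii)], and it is trivial if $\dim\mathcal M=1$. Hence the volumes do not tend to zero, and Theorem A(2) gives convergence. ∎

**Proof of Corollary C(2).** Every invariant metric has the form $u=\sum_{i=1}^s y_i^{-1}Q|_{\mathfrak m_i}$. Group the terms of (5) by summands. By the hypothesis, $S$ is a linear function of $y\in(0,\infty)^s$ minus a nonnegative combination of the convex functions $y_i^2/y_k$. So $S$ is concave in $y$.

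Suppose $\operatorname{Ric} g=T\in\mathcal M$. The function $u\mapsto S(u)-\operatorname{tr}_uT$ is concave in $y$. By (1), it has a critical point at $g$, where its value is $0$. It is therefore nonpositive everywhere. Taking $u=T$ gives $S(T)\le n$. Hence every Ricci iteration is admissible, and Theorem A applies. ∎

## 5. A periodic orbit: proof of Theorem D

In suitable coordinates, the Ricci operator of $M_m$ has a limit as $m\to\infty$. We find a nondegenerate orbit of period two for the limit map, and then apply the implicit function theorem.

### 5.1 The Ricci operator of $M_m$

Put $n_0=m$ and $n_1=n_2=n_3=1$. On the quaternionic skew-Hermitian matrices $\mathfrak{sp}(m+3)$ we use $Q(X,Y)=-\operatorname{Re}\operatorname{tr}(XY)$. Then $-B=4(m+4)Q$.

The space $\mathfrak m$ is the sum of the six off-diagonal blocks $\mathfrak m_{ab}=\mathfrak m_{ba}$, $0\le a<b\le3$, of dimensions $4n_an_b$. These blocks are irreducible. They are pairwise inequivalent, because different pairs of factors of $H$ act nontrivially on them. So every invariant metric and its Ricci tensor have the form
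$$g=\sum_{a<b}x_{ab}\,Q|_{\mathfrak m_{ab}},\qquad \operatorname{Ric} g=\sum_{a<b}r_{ab}\,Q|_{\mathfrak m_{ab}}.$$

For pairwise inequivalent summands $\mathfrak m_i$ of dimensions $d_i$, with $-B=b_iQ$ on $\mathfrak m_i$, the standard formula [PR, Lemma 3.3] reads
$$r_i=\frac{b_i}2+\sum_{j,k}\frac{\gamma_{ijk}}{4d_i}\,\frac{x_i^2-x_j^2-x_k^2}{x_jx_k}.$$
Here $\gamma_{ijk}$ is the sum of $Q([e,e'],e'')^2$ over orthonormal bases of $\mathfrak m_i$, $\mathfrak m_j$ and $\mathfrak m_k$.

In our case the only nonzero constants belong to triples $(\mathfrak m_{ab},\mathfrak m_{bc},\mathfrak m_{ac})$ with $a,b,c$ distinct. An orthonormal basis of $\mathfrak m_{ab}$ consists of the matrices $(qE_{uv}-\bar qE_{vu})/\sqrt2$. Here $q\in\{1,\mathbf i,\mathbf j,\mathbf k\}$, the index $u$ lies in block $a$, and $v$ lies in block $b$.

A basis vector of $\mathfrak m_{ab}$ and one of $\mathfrak m_{bc}$ have nonzero bracket exactly when their indices in block $b$ agree. The bracket then lies in $\mathfrak m_{ac}$ and has squared norm $1/2$. There are $16n_an_bn_c$ such pairs, so the structure constant is $8n_an_bn_c$. Therefore
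$$r_{ab}=2(m+4)+\sum_{c\ne a,b}n_c\,\frac{x_{ab}^2-x_{ac}^2-x_{bc}^2}{x_{ac}x_{bc}}. \tag{6}$$

Set $\varepsilon=m^{-1/2}$. For $\{i,j,k\}=\{1,2,3\}$, introduce coordinates $(x,\varphi)\in\mathbb R^3\times\mathbb R^3$ by
$$x_k=x_{ij},\qquad x_{0i}=2m\,q_i,\qquad q_i=1+\varepsilon\varphi_i .$$
Let $(x',\varphi')$ be the coordinates of $\operatorname{Ric} g$. Substitution in (6) gives the exact formulas
$$
\begin{aligned}
x_k'&=8+\frac{x_k^2-x_i^2-x_j^2}{x_ix_j}-\frac{(\varphi_i-\varphi_j)^2}{q_iq_j}+\frac{\varepsilon^2x_k^2}{4q_iq_j},\\[2pt]
\varphi_i'&=4\varepsilon+\sum_{j\in\{1,2,3\}\setminus\{i\}}\left(\frac{(\varphi_i-\varphi_j)(q_i+q_j)}{q_j\,x_{ij}}-\frac{\varepsilon^3x_{ij}}{4q_j}\right).
\end{aligned}\tag{7}
$$
Write $(x',\varphi')=R_\varepsilon(x,\varphi)$. Formula (7) defines $R_\varepsilon$ for real $\varepsilon$, including $\varepsilon=0$. It is jointly analytic wherever all $x_k$ and $q_i$ are positive.

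Replace $\varphi$ by the linear coordinates
$$\alpha=\varphi_1-\varphi_3,\qquad\beta=\varphi_2-\varphi_1,\qquad\nu=\varphi_1+\varphi_2+\varphi_3,$$
and put $p=(x_1,x_2,x_3,\alpha,\beta)$. At $\varepsilon=0$ we have $\varphi_i'=2\sum_{j\ne i}(\varphi_i-\varphi_j)/x_{ij}$. Hence $R_0(p,\nu)=(F(p),0)$, where
$$
F(p)=\begin{pmatrix}
8+\dfrac{x_1^2-x_2^2-x_3^2}{x_2x_3}-(\alpha+\beta)^2\\[8pt]
8+\dfrac{x_2^2-x_1^2-x_3^2}{x_1x_3}-\alpha^2\\[8pt]
8+\dfrac{x_3^2-x_1^2-x_2^2}{x_1x_2}-\beta^2\\[8pt]
\dfrac{2(\alpha+\beta)}{x_1}+\dfrac{4\alpha}{x_2}-\dfrac{2\beta}{x_3}\\[8pt]
\dfrac{2(\alpha+\beta)}{x_1}-\dfrac{2\alpha}{x_2}+\dfrac{4\beta}{x_3}
\end{pmatrix}.
$$
The map $F$ commutes with the linear involution
$$\sigma(x_1,x_2,x_3,\alpha,\beta)=(x_1,x_3,x_2,\beta,\alpha).$$

### 5.2 A two-cycle of the limit map

In this subsection $|\cdot|$ is the maximum norm on $\mathbb R^5$. The associated operator norm $\|\cdot\|$ is the largest absolute row sum. Terminating decimals denote exact rational numbers unless rounding is mentioned. Let
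$$p_0=(10.14317,\ 4.80161,\ 2.16842,\ 1.41009,\ 0.84208),\qquad X=\{p:|p-p_0|\le10^{-3}\}.$$

**Lemma 5.** *There is $p_*\in X$ such that $F(p_*)=\sigma p_*$ and both matrices $DF(p_*)\pm\sigma$ are invertible.*

*Proof.* We apply the contraction principle with explicit error bounds.

*The residual.* Rounded to six decimal places,
$$F(p_0)=(10.143161,\ 2.168417,\ 4.801610,\ 0.842081,\ 1.410088).$$
Hence
$$|F(p_0)-\sigma p_0|<10^{-5}. \tag{8}$$

*First derivatives.* For $\{i,j,k\}=\{1,2,3\}$,
$$\frac{\partial F_k}{\partial x_k}=\frac{2x_k}{x_ix_j},\qquad \frac{\partial F_k}{\partial x_i}=-\frac{x_k^2+x_i^2-x_j^2}{x_i^2x_j}.$$
The other derivatives are immediate. Rounding the entries of $DF(p_0)$ to two decimal places gives
$$
J=\begin{pmatrix}
1.95&-2.43&-3.74&-4.50&-4.50\\
-0.54&0.44&1.58&-2.82&0\\
-0.17&0.32&0.09&0&-1.68\\
-0.04&-0.24&0.36&1.03&-0.73\\
-0.04&0.12&-0.72&-0.22&2.04
\end{pmatrix}.
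$$
In particular, $\|DF(p_0)-J\|\le0.025$.

*Second derivatives.* We claim that $\sum_{a,b}|\partial_a\partial_bF_k|\le25$ on $X$ for each $k$.

On $X$ we have $\sum x_i^{-1}<0.77$, $\sum x_i^2<131$, and $x_ix_j>10.4$ for $i\ne j$. For $k\le3$, the fraction in $F_k$ is a signed sum of three positive Laurent monomials, whose total is less than $131/10.4<13$. Each such monomial $\psi$ satisfies $|\partial_{x_a}\partial_{x_b}\psi|\le2\psi/(x_ax_b)$. So the fraction contributes at most $2\cdot13\cdot0.77^2<16$. The quadratic term in $\alpha,\beta$ contributes at most $8$.

The components $F_4$ and $F_5$ are combinations of terms $z/x_i$ with $z\in\{\alpha,\beta\}$. The absolute values of their coefficients sum to $10$. Since $x_i>2$ and $0<z<1.5$, each term contributes $2/x_i^2+2z/x_i^3<1$. This proves the claim.

By the mean value theorem,
$$\|DF(p)-J\|\le0.025+25\cdot10^{-3}=0.05\qquad(p\in X). \tag{9}$$

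*Approximate inverses.* Define
$$
P_-=\begin{pmatrix}
0.22&-0.67&0.31&-6.91&-5.11\\
0.13&0.64&-2.71&4.25&1.65\\
-0.13&-0.15&1.41&-4.32&-2.80\\
-0.05&-0.16&-0.19&1.10&0.66\\
-0.08&-0.20&0.55&-1.25&-0.30
\end{pmatrix},
$$
$$
P_+=\begin{pmatrix}
0.69&1.00&1.48&4.09&2.21\\
0.14&0.34&0.96&0.79&1.00\\
0.12&0.44&0.32&1.50&0.34\\
0&-0.09&0.16&0.71&0.05\\
0.05&0.19&0.03&0.29&0.58
\end{pmatrix}.
$$
Then $\|P_\pm\|<13.3$. Exact multiplication gives
$$
10^4\big(P_-(J-\sigma)-\mathrm{Id}\big)=\begin{pmatrix}
-11&50&81&163&191\\
26&-135&-169&-253&-187\\
26&-81&-131&-256&-222\\
8&-45&-21&40&-124\\
5&-36&-13&25&-135
\end{pmatrix},
$$
$$
10^4\big(P_+(J+\sigma)-\mathrm{Id}\big)=\begin{pmatrix}
-81&5&138&115&213\\
-54&70&44&49&105\\
-116&52&104&294&210\\
-90&72&18&241&249\\
50&17&-73&-97&-139
\end{pmatrix}.
$$
All absolute row sums in these two matrices are less than $800$. Together with (9), this gives
$$\|\mathrm{Id}-P_\pm(DF(p)\pm\sigma)\|<0.08+13.3\cdot0.05<\tfrac34\qquad(p\in X). \tag{10}$$
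In particular, $P_\pm$ and $DF(p)\pm\sigma$ are invertible for all $p\in X$.

*The fixed point.* Let $\Psi(p)=p-P_-(F(p)-\sigma p)$. By (10), $\Psi$ is $\frac34$-Lipschitz on the convex set $X$. By (8),
$$|\Psi(p_0)-p_0|<1.33\cdot10^{-4}<\tfrac14\cdot10^{-3}.$$
So $\Psi$ maps $X$ into itself and has a fixed point $p_*$. Since $P_-$ is invertible, $F(p_*)=\sigma p_*$. ∎

### 5.3 Returning to finite $m$

Since $F$ commutes with $\sigma$, Lemma 5 gives $F(F(p_*))=p_*$. Put $L=DF(p_*)$. Then $DF(\sigma p_*)=\sigma L\sigma$, so
$$D(F\circ F)(p_*)-\mathrm{Id}=(\sigma L)^2-\mathrm{Id}=\sigma(L-\sigma)\,\sigma(L+\sigma).$$
This matrix is invertible by Lemma 5.

We have $R_0\circ R_0(p,\nu)=(F(F(p)),0)$. Therefore $z_0=(p_*,0)$ is a zero of $R_0\circ R_0-\mathrm{id}$ at which the derivative is invertible. The implicit function theorem gives a continuous family $z_\varepsilon$ through $z_0$ such that
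$$R_\varepsilon(R_\varepsilon(z_\varepsilon))=z_\varepsilon$$
for all small $\varepsilon$.

Take $\varepsilon=m^{-1/2}$ with $m$ large. Let $g$ and $h$ be the invariant tensors on $M_m$ with coordinates $z_\varepsilon$ and $R_\varepsilon(z_\varepsilon)$. As $m\to\infty$, these coordinates tend to $(p_*,0)$ and $(\sigma p_*,0)$. So all their coefficients $x_k$ and $2mq_i$ are positive for large $m$. Thus $g$ and $h$ are Riemannian metrics, and (7) gives
$$\operatorname{Ric} g=h,\qquad\operatorname{Ric} h=g .$$

It remains to check the other assertions. Write $p_*=(x_1^*,x_2^*,x_3^*,\alpha^*,\beta^*)$.

*The metrics are not Einstein.* On $\mathfrak m_{23}$, $\mathfrak m_{13}$ and $\mathfrak m_{12}$, the eigenvalues of $h$ relative to $g$ tend to $1$, $x_3^*/x_2^*$ and $x_2^*/x_3^*$. Since $x_2^*\ne x_3^*$, the metrics $g$ and $h$ are not proportional. So neither is Einstein.

*The scalar curvatures.* The remaining $12m$ eigenvalues of $h$ relative to $g$ tend to $1$ uniformly. The Ricci eigenvalues of $h$ are the reciprocals of those of $g$. Hence $S(g)/n\to1$ and $S(h)/n\to1$.

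*The metrics are not isometric.* When $\nu=0$ we have $3\varphi=(\alpha-\beta,\ \alpha+2\beta,\ -2\alpha-\beta)$. Therefore
$$\varphi(h)-\varphi(g)\longrightarrow\frac{\alpha^*-\beta^*}3\,(-2,1,1),\qquad\text{where }\alpha^*>\beta^* .$$
So, for large $m$, we have $h>g$ on $\mathfrak m_{02}\oplus\mathfrak m_{03}$, a space of dimension $8m$. It follows that $g$ has at least $8m$ Ricci eigenvalues greater than $1$, while $h$ has at most $4m+12$. These counts differ when $m>3$, so $g$ and $h$ are not isometric. ∎
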